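\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Radiative shock profiles of any size]{Radiative shock profiles of any size\\ from a scalar Cauchy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Mascia's theorem that every admissible shock of a polytropic gas has a radiative profile, unique up to translations and with at most one jump. With the radiation intensity as independent variable, the supersonic and subsonic parts of the profile both solve a scalar problem $w'=r+h(w)$, $w(0)=0$. Peano's theorem gives a solution, and a comparison with its translates shows that it is unique and increasing. No invariant manifold and no local analysis of the sonic point are needed, and continuous and discontinuous profiles come from the same formula. The criteria for a jump and for the {\sf Zel'dovich spike} follow from the construction.
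\end{abstract}

\maketitle

\section{Introduction}

A {\sf shock profile} is a traveling wave that joins the two states of an inviscid shock when some dissipative mechanism is added to the equations. Viscosity and heat conduction produce a smooth transition whatever the amplitude \cite{Gil}. Radiation has a weaker effect, and a jump may survive inside the profile.

We consider the hyperbolic-elliptic model of a radiating gas
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\partial_t\rho+\partial_x(\rho u)=0,\\
&\partial_t(\rho u)+\partial_x(\rho u^2+p)=0,\\
&\partial_t(\rho E)+\partial_x(\rho Eu+pu-\sigma_s^{-1}\partial_xn)=0,\\
&\partial_x^2n=\tau^2\bigl(n-g(\theta)\bigr).
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho>0$, the velocity $u$, the temperature $\theta>0$ and the radiation intensity $n$. The total energy is $E=\frac12u^2+e$, and
\begin{equation}\label{laws}
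p=R\rho\theta,\qquad e=\frac{R\theta}{\gamma-1},\qquad g(\theta)=\sigma\theta^\alpha,
\end{equation}
with constants $\gamma>1$ and $R,\alpha,\sigma,\sigma_s,\tau>0$.

The structure of radiative shocks was first described by formal arguments \cite{HB,ZR}. Rigorous results have since been obtained\\
-- for the scalar Hamer model, by Schochet and Tadmor \cite{ST}, Kawashima and Nishibata \cite{KN}, and Lattanzio, Mascia and Serre \cite{LMS1,LMS2};\\
-- for small shocks of systems, by Lin, Coulombel and Goudon \cite{LCG} and in \cite{LMS1,LMS2}, with a recent construction by geometric singular perturbation theory due to Cheng and Eun \cite{CE};\\
-- for large shocks, by Coulombel, Goudon, Lafitte and Lin \cite{CGLL}.\\
Mascia \cite{Mas} removed all restrictions on the amplitude. Our purpose is to give a simpler proof of his theorem.

Fix two states $(\rho_\pm,u_\pm,\theta_\pm)$ and a speed $c$, and write $[f]=f_+-f_-$. By a {\sf profile} we mean a distributional solution $(\rho,u,\theta,n)(\xi)$ of \eqref{euler}, where $\xi=x-ct$, which has finite one-sided limits at every point and satisfies
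\[
(\rho,u,\theta,n,n')(\pm\infty)=(\rho_\pm,u_\pm,\theta_\pm,g(\theta_\pm),0),
\qquad u(\xi+)\le u(\xi-)\quad\text{for all }\xi.
\]
We take all functions to be right-continuous. As checked in Section~\ref{sec:red}, the last inequality is equivalent to the Lax condition at each jump. The class therefore contains all admissible piecewise smooth waves. Nothing is assumed about monotonicity or the number of jumps.

\begin{theorem}[Mascia]\label{thm:main}
Assume \eqref{laws}. Suppose that $(\rho_\pm,u_\pm,\theta_\pm)$ and $c$ satisfy the Rankine--Hugoniot relations
\begin{equation}\label{RH}
c[\rho]=[\rho u],\qquad c[\rho u]=[\rho u^2+p],\qquad c[\rho E]=[\rho Eu+pu]
\end{equation}
and the Lax condition for $1$-shocks
\begin{equation}\label{Lax}
c+\sqrt{\gamma R\theta_-}<u_-,\qquad c<u_+<c+\sqrt{\gamma R\theta_+}.
\end{equation}
Then a profile exists, and it is unique up to translations. It has at most one point of discontinuity, and at such a point each of $\rho$, $u$ and $\theta$ jumps.
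\end{theorem}

In \cite[Theorem 1.1]{Mas}, condition \eqref{Lax} is written without the factor $R$. We use it only to obtain $c<u_+<u_-$, which follows from either version.

The shape of the profile is described by means of
\[
U_\pm:=u_\pm-c,\qquad U_c:=\frac{U_-+U_+}{2},\qquad \delta:=\frac{U_--U_+}{U_c}.
\]

\begin{theorem}[Mascia]\label{thm:shape}
The profile of Theorem~\ref{thm:main} has the following properties.\\
{\bf i.} It is discontinuous if $\delta\ge2(\gamma-1)/\gamma$.\\
{\bf ii.} The density and the velocity are monotone. The temperature is monotone if and only if $\delta\le(\gamma-1)/\gamma$. Otherwise it attains its absolute maximum at exactly one point, which may be the jump point.
\end{theorem}

Positivity of $\theta_-$ forces $\delta<2/\gamma$, by \eqref{Theta} below. Hence the hypothesis in {\bf i} requires $\gamma<2$, and the temperature is always monotone for $\gamma\ge3$. The form of {\bf ii} given here is the one derived in \cite[Section 4]{Mas}; the extra condition $\gamma<3$ in \cite[Theorem 1.2]{Mas} should be omitted.

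\medskip

The proof in \cite{Mas}, the only one we know that covers all amplitudes, studies a planar vector field that is singular along the sonic line. It linearizes at two saddles and locates their invariant manifolds. It then desingularizes the field, classifies a third critical point on the sonic line, and uses the principal directions there to show that the line is reached in finite time. Continuous and discontinuous matchings are treated separately, and uniqueness again relies on the nature of the third point.

Here all of this local analysis is dispensed with. Existence rests on one lemma about a scalar equation (Lemma~\ref{lem}) and on the intermediate value theorem. Uniqueness follows from the same lemma and two sign arguments. The only result used beyond calculus is Peano's theorem, and the coupling $g$ is never differentiated.

Several ingredients are borrowed. The algebraic reduction is that of \cite{Mas}, up to a normalization. Inverting the flux on two branches and matching two monotone curves in the $(n,n')$ plane is the strategy of \cite[Section 2]{LMS1}, the work closest to ours. There the coupling is linear, the curves are invariant manifolds of saddles, and their intersection is proved by comparison with a viscous profile. Regarding the squared slope as a function of the unknown is a standard device for reaction-diffusion fronts; see for instance \cite{DT}. Comparing a solution with its translates is the simplest instance of the sliding method \cite{BN}. What we add is the use of sliding to handle both branches with no monotonicity of the temperature, the continuation of the branches past the sonic level, which makes their intersection automatic, and the direct proof of uniqueness.

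Section~\ref{sec:red} derives the reduced system and Section~\ref{sec:sol} solves it. The two theorems are deduced in Section~\ref{sec:back}, and Section~\ref{sec:end} contains closing comments.

\section{From the profile equations to a reduced system}\label{sec:red}

Set $U=u-c$. For a traveling wave, the three conservation laws in \eqref{euler} are equivalent to
\begin{equation}\label{integrals}
\rho U=A,\qquad AU+p=B,\qquad
\frac12AU^2+\frac{\gamma}{\gamma-1}\,pU-\frac{n'}{\sigma_s}=C
\end{equation}
with constants $A,B,C$. By \eqref{RH}, the two end states, with $n'=0$, give the same constants. By \eqref{Lax}, $U_\pm>0$, so $A,B>0$, and $U>0$ along any profile. The first two relations give
\begin{equation}\label{state}
\rho=\frac AU,\qquad R\theta=U\Bigl(\frac BA-U\Bigr).
\end{equation}
Thus $\theta/U^2$ is a decreasing function of $U$. Since \eqref{Lax} implies $\theta_-/U_-^2<\theta_+/U_+^2$, we have $U_+<U_-$.

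After substituting $p=B-AU$, the third relation expresses $n'$ as a quadratic polynomial in $U$ that vanishes at $U_\pm$. Comparing the coefficients of $U^2$ and $U$, we find
\begin{equation}\label{flux}
n'=\sigma_s\kappa\,(U_--U)(U-U_+),\qquad
\kappa:=\frac{(\gamma+1)A}{2(\gamma-1)},\qquad
\frac BA=\frac{\gamma+1}{\gamma}\,U_c.
\end{equation}
Introduce the variables $v,y,\zeta$ by
\begin{equation}\label{change}
U=U_c\Bigl(1-\frac{\delta v}{2}\Bigr),\qquad n=ky,\qquad \zeta=\tau\xi,
\qquad\text{where } k:=\frac{\sigma_s\kappa[u]^2}{4\tau}.
\end{equation}
The end states correspond to $v=\pm1$, and the temperature is
\begin{equation}\label{Theta}
\theta=\Theta(v):=\frac{U_c^2}{\gamma R}\Bigl(1-\frac{\delta v}{2}\Bigr)\Bigl(1+\frac{\gamma\delta v}{2}\Bigr).
\end{equation}
This concave parabola equals $\theta_\pm$ at $\pm1$, so it is positive on $[-1,1]$. Its linear coefficient is positive, so $\Theta(-s)<\Theta(s)$ for $s>0$.

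Extend $g$ by zero to $\theta\le0$, and put $G:=k^{-1}g\circ\Theta$ and $y_\pm:=G(\pm1)$. With primes now denoting $d/d\zeta$, the first equation in \eqref{flux} and the elliptic equation become
\begin{equation}\label{reduced}
y'=1-v^2,\qquad y''=y-G(v),\qquad (v,y)(\pm\infty)=(\pm1,y_\pm).
\end{equation}
All we shall use about $G$ is that
\begin{equation}\label{H}
G\in C(\mathbb R),\qquad G(-s)<G(s)\quad\text{for }0<s\le1.
\end{equation}

Since $y''$ is locally bounded, $y'$ is continuous, and hence so is $|v|$. A jump therefore changes $v$ into $-v$. By \eqref{state} and \eqref{flux},
\[
U^2-\gamma R\theta=(\gamma+1)\,U\,(U-U_c),
\]
so the flow is supersonic for $v<0$ and subsonic for $v>0$. Consequently a jump satisfies the Lax condition if and only if $v$ jumps upward, that is, if and only if $u$ jumps downward.

We call a distributional solution $(v,y)$ of \eqref{reduced} a {\sf connection} if $y\in C^1(\mathbb R)$ and $v$ is right-continuous, with finite left limits and $v(\zeta-)\le v(\zeta)$ everywhere. We have shown that every profile comes from a connection. Conversely, \eqref{state} and \eqref{change} turn every connection with $|v|\le1$ into a profile.

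\section{Solution of the reduced system}\label{sec:sol}

Where $y'>0$, we can regard $w=\frac12(y')^2$ as a function of $y$, and then $dw/dy=y''$. The first equation in \eqref{reduced} reads $|v|=S(w)$, where
\[
S(w):=\sqrt{1-\sqrt{2w}}\qquad\text{for }0\le w\le\tfrac12.
\]
We extend $S$ continuously by $1$ for $w<0$ and by $0$ above the sonic level $w=\frac12$. The two signs of $v$ lead to the two problems
\begin{equation}\label{branches}
\frac{dw_\pm}{dy}=y-G\bigl(\pm S(w_\pm)\bigr),\qquad w_\pm(y_\pm)=0,
\end{equation}
posed for $y\in[y_-,y_+]$. Both are covered by the next lemma.

\begin{lemma}\label{lem}
Let $h:\mathbb R\to\mathbb R$ be bounded and continuous, with $h=0$ on $(-\infty,0]$. On every interval $[0,T]$, the problem
\[
\frac{dw}{dr}=r+h(w),\qquad w(0)=0
\]
has exactly one solution, and this solution is strictly increasing.
\end{lemma}

\begin{proof}
By Peano's theorem, a Cauchy problem with continuous right-hand side has a local solution, and every solution can be continued as long as it stays bounded \cite[Chapter II]{Har}. Since $h$ is bounded, solutions exist and all of them extend to $[0,\infty)$.

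Every solution $w$ is positive for $r>0$. Indeed, if $w(r_1)\le0$ with $r_1>0$, then $w$ attains a nonpositive minimum over $[0,r_1]$ at some $r_0>0$. There $0\ge w'(r_0)=r_0$, which is absurd.

Now let $w,\tilde w$ be solutions and let $\varepsilon>0$. The function $w(r+\varepsilon)-\tilde w(r)$ is positive at $r=0$, and at any zero its derivative equals $\varepsilon$. It cannot have a first zero, so
\[
\tilde w(r)<w(r+\varepsilon)\qquad\text{for all }r\ge0.
\]
Taking $\tilde w=w$ gives strict monotonicity. Letting $\varepsilon\to0$ gives $\tilde w\le w$, and equality follows by symmetry.
\end{proof}

\begin{proposition}\label{prop}
Under assumption \eqref{H}, a connection exists, and it is unique up to translations. The function $v$ is nondecreasing, strictly so where $|v|<1$. After a translation, it is continuous for $\zeta\ne0$, and $v(0\pm)=\pm s_*$ for some $s_*\in[0,1)$. If $s_*=0$, then $G(0)<G(1)$.
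\end{proposition}

\begin{proof}
Steps 1 and 2 construct a connection with the stated properties. Steps 3--5 prove uniqueness.

\smallskip
1. {\it The two branches cross, and not above the sonic level.}
In the variable $r=|y-y_\pm|$, the problems \eqref{branches} are those of Lemma~\ref{lem}, with
\[
h_-(w)=y_--G(-S(w)),\qquad h_+(w)=G(S(w))-y_+.
\]
So, as $y$ runs from $y_-$ to $y_+$, the function $w_-$ increases strictly from $0$ and $w_+$ decreases strictly to $0$. They agree at exactly one point $y_*\in(y_-,y_+)$, with a common value $w_*>0$.

If $w_*>\frac12$, then both functions have derivative $y-G(0)$ near $y_*$. This is impossible, because one is strictly increasing and the other strictly decreasing. Hence $w_*\le\frac12$. Put $s_*:=S(w_*)\in[0,1)$. If $s_*=0$, then $y_*-G(0)=w_-'(y_*)\ge0$, so $G(0)\le y_*<G(1)$.

\smallskip
2. {\it The connection.}
The function $M:=\sqrt{2\min(w_-,w_+)}$ is continuous on $[y_-,y_+]$, vanishes at the endpoints, and satisfies $0<M\le1$ between them. Define $y(\zeta)$ and $v(\zeta)$ by
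\begin{equation}\label{formula}
\int_{y_*}^{y(\zeta)}\frac{dz}{M(z)}=\zeta,\qquad
v(\zeta)=\begin{cases}
-S\bigl(w_-(y(\zeta))\bigr),&\zeta<0,\\
\phantom{-}S\bigl(w_+(y(\zeta))\bigr),&\zeta\ge0.
\end{cases}
\end{equation}
If the integral converges at $y_-$ or $y_+$, continue $y$ by that constant value. Then $y\in C^1(\mathbb R)$, $y'=M(y)=1-v^2$, and $(v,y)(\pm\infty)=(\pm1,y_\pm)$. Where $y\notin\{y_-,y_*,y_+\}$, equation \eqref{branches} gives
\[
y''=\frac{d}{dy}\Bigl(\frac{M^2}{2}\Bigr)=y-G(v).
\]
The equation $y''=y-G(v)$ also holds on any constant tail. It thus holds outside at most three points, and so in the sense of distributions, because $y'$ is continuous. The stated properties of $v$ follow from \eqref{formula}, since $S$ is strictly decreasing on $[0,\frac12]$.

\smallskip
3. {\it In any connection, $y$ is monotone.}
From now on $(v,y)$ is an arbitrary connection. The continuous function $m:=y'=1-v^2$ tends to $0$ at $\pm\infty$, and at every point it has the one-sided derivatives
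\begin{equation}\label{onesided}
m'(\zeta\pm)=y(\zeta)-G\bigl(v(\zeta\pm)\bigr).
\end{equation}
Every jump of $v$ starts from a negative value. Therefore
\begin{equation}\label{rule}
\text{once positive, $v$ stays continuous and positive until it vanishes.}
\end{equation}

Let $I$ be a connected component of $\{m\le0\}$, with endpoints $a\le b$, possibly infinite. Put $v_a=v(a-)$ and $v_b=v(b+)$, where values at infinite endpoints are understood as limits. Both $v_a$ and $v_b$ lie in $\{-1,1\}$, because $m(a)=m(b)=0$. Since $v$ does not vanish on $I$, \eqref{rule} gives $v_a\le v_b$.

If $a$ is finite, then $m>0$ at points arbitrarily close to $a$ on its left. Hence $m'(a-)\le0$, that is, $y(a)\le G(v_a)$. If $a=-\infty$, this holds with equality. In the same way, $y(b)\ge G(v_b)$. As $y'\le0$ on $I$, we obtain
\[
y(a)\le G(v_a)\le G(v_b)\le y(b)\le y(a).
\]
So $y$ is constant on $I$, equal to $y_-$ or $y_+$. It follows that $m\ge0$ everywhere, and that $m>0$ on the open interval $J:=\{\zeta: y_-<y(\zeta)<y_+\}$.

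\smallskip
4. {\it In any connection, $v$ changes sign only once.}
Suppose that $v$ is positive at some point and vanishes later. On the way to the first such zero, $v$ is continuous and positive by \eqref{rule}, and $m$ passes from a value below $1$ to the value $1$. The mean value theorem gives an intermediate point $a$ with $m'(a)>0$. Since $m\ge0$, we have $m(a)>0$, and $s:=v(a)\in(0,1)$.

Because $m(+\infty)=0$, there is a first $b>a$ with $m(b)=m(a)$. There $m'(b-)\le0$ and $|v(b-)|=s$. By \eqref{onesided}, \eqref{H} and the monotonicity of $y$,
\[
0\ge m'(b-)=y(b)-G\bigl(v(b-)\bigr)\ge y(a)-G(s)=m'(a)>0,
\]
a contradiction. Hence, after a translation, $v\le0$ for $\zeta<0$ and $v>0$ for $\zeta>0$.

\smallskip
5. {\it Identification.}
By Step 3, $y$ is a $C^1$ diffeomorphism of $J$ onto $(y_-,y_+)$, and $m$ tends to $0$ at both ends of $J$. So $w=\frac12m^2$ is a continuous function of $y\in[y_-,y_+]$, with $w(y_\pm)=0$. By Step 4, $v=-S(w)$ for $\zeta<0$ and $v=S(w)$ for $\zeta>0$. Thus $w$ solves \eqref{branches} with the minus sign on $[y_-,y(0)]$ and with the plus sign on $[y(0),y_+]$.

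By Lemma~\ref{lem}, $w=w_-$ on the first interval and $w=w_+$ on the second. In particular $w_-$ and $w_+$ agree at $y(0)$, so $y(0)=y_*$. Therefore $y'=M(y)>0$ on $J$, and separation of variables gives \eqref{formula}.
\end{proof}

\section{Return to the hydrodynamic variables}\label{sec:back}

\subsection*{Existence and uniqueness}
The function $G=k^{-1}g\circ\Theta$ satisfies \eqref{H}. Proposition~\ref{prop} gives a connection, unique up to translations, and this connection has $|v|\le1$. By Section~\ref{sec:red}, there is exactly one profile up to translations. It is continuous if $s_*=0$. If $s_*>0$, its only discontinuity is the jump of $v$ from $-s_*$ to $s_*$. At that point $u$ decreases by \eqref{change}, $\rho=A/U$ increases, and $\theta$ increases because $\Theta(-s_*)<\Theta(s_*)$. This proves Theorem~\ref{thm:main}.\qed

\subsection*{Jumps and temperature spikes}
If the profile is continuous, then $G(0)<G(1)$ by Proposition~\ref{prop}, and so $\Theta(0)<\Theta(1)$. By \eqref{Theta}, this means $1<(1-\frac\delta2)(1+\frac{\gamma\delta}2)$, that is, $\delta<2(\gamma-1)/\gamma$. This gives part {\bf i} of Theorem~\ref{thm:shape}.

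The density and the velocity are monotone because $v$ is. The parabola $\Theta$ has its maximum at
\[
v_c:=\frac{\gamma-1}{\gamma\delta}>0.
\]
Hence the temperature is nondecreasing for $\zeta<0$ and rises across the jump, if there is one. For $\zeta\ge0$, the variable $v$ runs continuously from $s_*$ to $1$, and it increases strictly as long as $v<1$. If $v_c\ge1$, the temperature is therefore monotone. If $v_c<1$, it increases up to the unique point where $v=\max(v_c,s_*)<1$, and then decreases to $\theta_+$. This gives part {\bf ii}.\qed

\begin{remark}
The constant tails allowed in \eqref{formula} do not occur for system \eqref{euler}. Indeed, let $L$ be a Lipschitz constant of $G$ on $[-1,1]$. Then $|h_\pm(w)|\le L(1-S(w))\le L\sqrt{2w}$ for $w\ge0$. The increasing solution of Lemma~\ref{lem} thus satisfies $w(r)\le\frac12r^2+Lr\sqrt{2w(r)}$. Hence $M(y)\le(2L+1)|y-y_\pm|$, and the integral in \eqref{formula} diverges at both ends.
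\end{remark}

\section{Conclusions}\label{sec:end}

A radiative shock profile is encoded by the minimum of two monotone functions of the radiation intensity, one issuing from each end state. The profile is continuous when their graphs cross at the sonic level, and it has a jump when they cross below that level. Neither existence nor uniqueness requires knowing which case occurs.

Condition \eqref{H} says only that the gas emits more behind an admissible jump than ahead of it. The proofs of Theorems~\ref{thm:main} and \ref{thm:shape} therefore apply to every continuous, strictly increasing emission law $g$ on $[0,\infty)$, extended by the constant $g(0)$. The local analysis of the sonic point keeps its role in finer questions that we have not addressed, such as the degree of smoothness of continuous profiles \cite{KN,LMS1} and the further sufficient condition for a jump given in \cite[Section 4]{Mas}.

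\end{document}
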